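\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Ff{\mathbb{F}}
\def\pp{\mathfrak{p}}
\def\ur{{\rm ur}}
\def\sep{{\rm sep}}
\def\Fil{{\rm Fil}}
\def\ord{{\rm ord}}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}

\begin{document}
\begin{center}
{\LARGE\bf The Mahler-Manin problem for Calabi-Yau varieties in positive characteristic\footnote{Math. classification: 11J91, 14J33, 14F30}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Voloch proved that the Tate period of an elliptic curve over a global function field is transcendental. We prove the corresponding statement for mirror maps. For a family of Calabi-Yau varieties over a number field with a large complex structure limit, in any dimension and with any number of moduli, the canonical coordinates are algebraically independent modulo almost every prime. At every point over a global function field near the limit, their values are algebraically independent unless they are multiplicatively dependent. The mirror map of the quintic threefold is transcendental modulo every prime. Consequently, for every prime $p\neq 5$, the Yukawa coupling modulo $p$ is not automatic and infinitely many instanton numbers are prime to $p$.
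\end{abstract}

\section{Introduction}
The $j$-function relates an algebraic parameter of an elliptic curve to an analytic one, the Tate period $q$. Mahler over the complex numbers, and Manin over the $p$-adic numbers, asked whether the two can be algebraic at the same time. Barr\'e-Sirieix, Diaz, Gramain and Philibert \cite{bdgp} showed that they cannot, and Nesterenko's theorem on Eisenstein series \cite{nes} followed. Since $j$ has integer coefficients, the question also makes sense over a function field of characteristic $p$. There it was answered by Voloch \cite{vol}: the series $j(q)$ modulo $p$ is transcendental over $\Ff_p(q)$. Proofs by means of automata were given by Thakur \cite{tha} and by Allouche and Thakur \cite{alth}.

For Calabi-Yau varieties the role of the Tate period is played by the mirror map. The possibility of carrying the transcendence theory of modular functions over to mirror maps is discussed by Zudilin \cite{zud} and Fonseca \cite{fon}. The proofs just mentioned use modular equations, Igusa's theorem or explicit formulas for Fourier coefficients, and these tools are specific to modular forms. In this text we solve the problem in characteristic $p$. The problem over number fields remains open, see \S\ref{open}.

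Let us start with the classical example. For an integer $\nu\geq 3$ put
$$
\varpi_0=\sum_{m\geq 0}\frac{(\nu m)!}{(m!)^\nu}z^m,\qquad
\varpi_1=\varpi_0\log z+\nu\sum_{m\geq 1}\frac{(\nu m)!}{(m!)^\nu}\Big(\sum_{i=m+1}^{\nu m}\frac 1i\Big)z^m .
$$
The mirror map of the hypersurfaces of degree $\nu$ in $\mathbb P^{\nu-1}$ is
\begin{equation}\label{mirror}
q=\exp(\varpi_1/\varpi_0).
\end{equation}
It lies in $z+z^2\Z[[z]]$, see \cite{liya,krri}. For the quintic, $q=z+770z^2+1014275z^3+\cdots$.

\begin{theo}\label{th1}
For every $\nu\geq 3$ and every prime $p$, the reduction of (\ref{mirror}) modulo $p$ is transcendental over $\Ff_p(z)$.
\end{theo}

For $\nu=3,4$ the inverse of $q$ is a modular function, and this is essentially Voloch's theorem. For $\nu=5$ the Yukawa coupling of \cite{cogp} is
\begin{equation}\label{yukawa}
Y=\frac{5}{(1-5^5z)\varpi_0^2}\Big(\frac{z}{q}\frac{dq}{dz}\Big)^{-3}
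=5+\sum_{d\geq1}n_dd^3\frac{q^d}{1-q^d}=5+2875q+4876875q^2+\cdots .
\end{equation}
It lies in $\Z[[q]]$, and the $n_d$ are the instanton numbers of the quintic.

\begin{coro}\label{cor}
Let $p\neq5$ be a prime. Then $Y$ modulo $p$ is transcendental over $\Ff_p(q)$. In particular, its coefficients modulo $p$ do not form a $p$-automatic sequence, and $n_dd^3$ is prime to $p$ for infinitely many $d$.
\end{coro}

Now consider any smooth projective family of Calabi-Yau varieties over a number field $K$, with parameters $z_1,\ldots,z_h$ and a large complex structure limit at $z=0$. It has canonical coordinates $q_1,\ldots,q_h\in K[[z_1,\ldots,z_h]]$. The definitions are recalled in \S\ref{maps}. For a prime $\pp$ of $K$ we denote its residue field by $k$, and reduction modulo $\pp$ by a bar.

\begin{theo}\label{th2}
For all but finitely many $\pp$, the series $q_1,\ldots,q_h$ have $\pp$-integral coefficients and $\bar q_1,\ldots,\bar q_h$ are algebraically independent over $k(z_1,\ldots,z_h)$.
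\end{theo}

Both theorems follow from a statement about values. By an {\it algebraic point near the limit} we mean a tuple $x=(x_1,\ldots,x_h)$ of non-zero series in $t\,k'[[t]]$ which are algebraic over $k'(t)$, where $k'$ is a finite extension of $k$. These are the points over global function fields at which the $\bar q_j$ converge and do not vanish. The notion of a good prime is explained in \S\ref{maps}. Almost all primes are good.

\begin{theo}\label{th3}
Let $\pp$ be a good prime and let $e\geq 1$ be an integer such that the series $Q_j=q_j^e$ have $\pp$-integral coefficients. For every algebraic point $x$ near the limit, the transcendence degree of
$$
\bar Q_1(x),\ldots,\bar Q_h(x)
$$
over $k'(t)$ is equal to the rank of the multiplicative group which they generate. In particular, each of them is transcendental.
\end{theo}

The proof goes as follows. The Frobenius structure of the Gauss-Manin connection shows that the logarithmic derivatives of the $q_j$ are algebraic modulo every power of $p$, and that they lie in a finite dimensional Galois representation. By the Riemann hypothesis over finite fields this representation has non-zero weight. Using the Cartier operator we show that a non-constant algebraic monomial in the $\bar Q_j(x)$ would force a root of unity among its Frobenius eigenvalues. Finally, Hasse derivatives reduce polynomial relations to monomial ones. No information on the global monodromy group is needed.

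Several ingredients are due to others. The use of a $p$-adic Galois action to prove transcendence modulo $p$ is Voloch's idea. The crystalline theory of canonical coordinates goes back to Dwork \cite{dwo} and Deligne \cite{del81}, and it was applied to mirror maps in \cite{sti,ksv,vlg}. Our proof of the integrality assertion in Theorem \ref{th2} follows their method. The last step is Kolchin's theorem on exponentials \cite{kol}, in the setting of iterative derivations \cite{mavp}. Kramer-Miller \cite{kra} used it in the same way for the Artin-Hasse exponential.

\section{Mirror maps}\label{maps}
Let $S$ be a connected smooth affine variety over $K$ with an \'etale map $z=(z_1,\ldots,z_h):S\to\mathbb A^h$, such that $z^{-1}(0)$ is a single $K$-rational point $o$. Let $D=\{z_1\cdots z_h=0\}$ and let
$$
\pi:X\to S\setminus D
$$
be a smooth projective family of $n$-folds, $n\geq 1$. The only part of the Calabi-Yau condition that we use is $h^{n,0}=1$. We assume that the monodromy of $H^n$ around $D$ is unipotent.

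Let $H$ be Deligne's canonical extension to $S$ of the $n$-th relative de Rham cohomology, and let $\nabla_i$ be the Gauss-Manin derivative along $z_i\,\partial/\partial z_i$. We write $-N_i$ for the endomorphism which $\nabla_i$ induces on the fibre $H_o$. The $N_i$ are nilpotent and commute. The Hodge filtration extends to a filtration of $H$ by subbundles \cite{sch}. After shrinking $S$ around $o$, we assume that $H$ is free and that $\Fil^1$ is the kernel of a surjective linear form
$$
\ell:H\to{\cal O}_S .
$$
This form is the cup product with a holomorphic $n$-form, so its values on flat sections are the periods.

\begin{defi}\rm
Let $I\subset H_o$ be the sum of the images of all products of $n-1$ of the operators $N_i$, repetitions being allowed. The point $o$ is a {\it large complex structure limit} if $I$ has a basis $v_0,v_1,\ldots,v_h$ with
\begin{equation}\label{mum}
N_iv_0=0,\qquad N_iv_j=\delta_{ij}v_0,\qquad 1\leq i,j\leq h.
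\end{equation}
\end{defi}

For $h=1$ this says that $N_1^n\neq0$, see \cite[Lemma 1]{mor1}. In general it holds at the maximally unipotent boundary points of \cite{mor2}, where $I$ is the step $W_2$ of the monodromy weight filtration.

By (\ref{mum}), some product of $n$ of the $N_i$ has image $Kv_0$. Hence $v_0$ lies in the weight zero part of the limit mixed Hodge structure, which meets $\Fil^1$ trivially. We can therefore normalize the basis by $\ell(v_0)=1$ and $\ell(v_j)=0$ for $j\geq1$.

Since the $N_i$ are nilpotent, there is a unique linear map $H_o\to H\otimes K[[z]]$, $v\mapsto\tilde v$, such that
\begin{equation}\label{tilde}
\tilde v(0)=v,\qquad \nabla_i\tilde v=-\widetilde{N_iv}.
\end{equation}
The sections $\tilde v_0$ and $\tilde v_0\log z_j+\tilde v_j$ are flat. The canonical coordinates are
$$
q_j=z_j\exp(\tau_j),\qquad \tau_j=\frac{\ell(\tilde v_j)}{\ell(\tilde v_0)},\qquad j=1,\ldots,h.
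$$
Note that $\tau_j(0)=0$. We will also use the flat sections
$$
w_j=\tilde v_0\wedge\tilde v_j
$$
of $\wedge^2H$, in which no logarithm occurs.

\begin{defi}\rm
Let $\pp$ be a prime of $K$ which is unramified over the rational prime $p$, and let ${\cal O}_\pp\subset K$ be its local ring. We call $\pp$ {\it good} if there is an \'etale ${\cal O}_\pp[z]$-algebra $R$ such that $R[1/p]={\cal O}(S)$, $R/(z)={\cal O}_\pp$, the ring $R/pR$ is a domain, and $\pi$ extends to a smooth projective family over $R^\circ=R[1/(z_1\cdots z_h)]$.
\end{defi}

By spreading out, all but finitely many primes are good. From now on $\pp$ is a good prime.

\section{Frobenius, I}\label{frob1}
Let $W=W(k)$ be the ring of Witt vectors, with Frobenius $\sigma$, and let $\hat R\subset W[[z]]$ be the $p$-adic completion of $R$. Let $\varphi$ be the lift of Frobenius to these rings with $\varphi(z_i)=z_i^p$. We use two known results.

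\begin{enumerate}
\item[(a)] The $p$-adic analytification of the Gauss-Manin connection of a smooth projective family over $R^\circ$ is an $F$-isocrystal on ${\rm Spec}(R^\circ/p)$, overconvergent along $D$. Its fibre at a closed point $s$ is $H^n_{\rm crys}(X_s)[1/p]$. See \cite[Th\'eor\`eme 5]{ber} and \cite[\S4]{tsu}.
\item[(b)] A logarithmic connection over $\hat R[1/p]$ with nilpotent residues, which is overconvergent along $D$, is a convergent logarithmic isocrystal. The restriction from such objects to isocrystals overconvergent along $D$ is fully faithful. See \cite[Theorems 6.4.1 and 6.4.5]{ked07}.
\end{enumerate}

Both $H$ and $\varphi^*H$ have nilpotent residues, so the Frobenius isomorphism between them extends across $D$. We obtain a $\varphi$-semilinear operator $F$ on $H\otimes\hat R[1/p]$, with invertible matrix, such that
$$
\nabla_iF=pF\nabla_i .
$$
It induces a $\sigma$-semilinear bijection $F_o$ of $H_o\otimes W[1/p]$, and
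\begin{equation}\label{NF}
N_iF_o=pF_oN_i .
\end{equation}

\begin{lemm}\label{eigen}
There are $\lambda\neq0$ and $c_1,\ldots,c_h$ in $W[1/p]$ such that
$$
F\tilde v_0=\lambda\tilde v_0,\qquad F\tilde v_j=p\lambda\tilde v_j+c_j\tilde v_0,\qquad Fw_j=p\lambda^2w_j .
$$
\end{lemm}
\begin{proof}
By (\ref{NF}), $F_o$ preserves $I\otimes W[1/p]$. It also preserves the common kernel of the $N_i$ in this space, which is the line spanned by $v_0$. Thus $F_ov_0=\lambda v_0$. Next, $N_iF_ov_j=p\lambda\delta_{ij}v_0$, so $F_ov_j-p\lambda v_j$ is a multiple of $v_0$. The linear map $v\mapsto F\big(\widetilde{F_o^{-1}v}\big)$ satisfies (\ref{tilde}). By uniqueness $F\tilde v=\widetilde{F_ov}$ for all $v$, and the three formulas follow.
\end{proof}

\section{Frobenius, II}\label{frob2}
Fix an algebraic point $x$ near the limit and put $W'=W(k')$. The algebraic elements of $k'[[t]]$ form the henselization of $k'[t]$ at $(t)$. This ring is the reduction modulo $p$ of the henselization of $W'[t]$ at $(p,t)$. We lift the $x_i$ to the latter ring, and use that $R$ is \'etale over ${\cal O}_\pp[z]$. This gives an \'etale $W'[t]$-algebra $R'\subset W'[[t]]$, with $R'/(t)=W'$ and $R'/pR'\subset k'[[t]]$, and a homomorphism
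$$
\iota:R\to R',\qquad \iota(z_i)=t^{m_i}b_i,\qquad m_i\geq1,\quad b_i\in R'^\times,
$$
such that $\iota(z_i)$ reduces to $x_i$. We denote again by $\varphi$ the Frobenius lift on $\hat R'$ with $\varphi(t)=t^p$, and we put $\theta=t\,d/dt$.

Let $H'=\iota^*H$, viewed over $\hat R'[1/p]$. It is the pull-back of a logarithmic $F$-isocrystal, and so it has a Frobenius operator $F'$ with $\nabla_\theta F'=pF'\nabla_\theta$. We keep the names $\ell,\tilde v_j,w_j$ for the pull-backs. We claim that
\begin{equation}\label{eigen2}
F'\tilde v_0=\lambda\tilde v_0,\qquad F'w_j=p\lambda^2w_j .
\end{equation}
Indeed, $F'$ is the composition of $\iota^*F$ with the Taylor isomorphism which compares the pull-backs by $\varphi\circ\iota$ and $\iota\circ\varphi$, namely
$$
\sum_{a\in\mathbb N^h}\ \prod_{i=1}^h(r_i-1)^{a_i}\binom{\nabla_i}{a_i},\qquad r_i=\varphi(b_i)/b_i^p\in1+p\hat R'.
$$
At $t=0$ this is $\exp(-\sum_i\log r_i(0)\,N_i)$. It commutes with the $N_i$, and it fixes $v_0$ and $v_0\wedge v_j$. Therefore the two sides of each equality in (\ref{eigen2}) are flat formal sections with the same value at $t=0$. They are equal because the residue of $\nabla_\theta$ is nilpotent. We also see that (\ref{NF}) holds for the operator $F'_o$ induced by $F'$ at $t=0$.

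Let $s$ be a closed point of ${\rm Spec}(R'/p)$ other than $t=0$, with $p^\rho$ elements in its residue field. The fibre of $H'$ at $s$ is the crystalline cohomology of a smooth projective variety, which lifts to a variety in characteristic zero with $h^{0,n}=1$. Hence:
\begin{enumerate}
\item[(c)] Its Newton polygon lies on or above the Hodge polygon of the lift, with the same end points. This is the weak admissibility given by the crystalline comparison theorem \cite{fal}. In particular, all slopes lie in $[0,n]$, and the sum of the two smallest slopes is at least $1$.
\item[(d)] The eigenvalues of the linear map $F'^\rho$ on this fibre are algebraic numbers, all of whose complex absolute values are $p^{\rho n/2}$. See \cite{del74,kame}.
\end{enumerate}
The Newton polygon is constant outside a finite set of points \cite{kat}. So the inequalities in (c) also hold for the generic slopes of $H'$.

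\section{Galois action on periods}\label{galois}
Let $B$ be the $p$-adic completion of $W'((t))$, and let $A\subset B$ be the $p$-adic completion of the localization $R'_{(p)}$. These are complete discrete valuation rings with uniformizer $p$. Their residue fields are $k'((t))$ and a finite separable extension $\kappa$ of $k'(t)$. Let
$$
A^\ur\subset B^\ur
$$
be the completions of their maximal unramified extensions, with residue fields $\kappa^\sep\subset k'((t))^\sep$. We have $A^\ur\cap p^mB^\ur=p^mA^\ur$. The operators $\varphi$ and $\theta$ extend uniquely to these rings. The group $G={\rm Gal}(\kappa^\sep/\kappa)$ acts on $A^\ur$ and commutes with both operators.

Let $M$ be a finite free $\hat R'[1/p]$-module with a $\varphi$-semilinear operator $F_M$ whose matrix is invertible. We put
$$
V(M)=\{y\in M\otimes A^\ur[1/p]\ :\ F_My=y\}.
$$

\begin{lemm}\label{descent}
Suppose that the generic slopes of $M$ are non-negative.
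\begin{enumerate}
\item The slopes of $M$ at $t=0$ are non-negative.
\item Let $y\in M\otimes W'[1/p][[t]]$ satisfy $F_My=cy$ with $c\in W'^\times$. Then $y$ has bounded coefficients. If $\mu\in W(\bar k)^\times$ satisfies $\sigma(\mu)c=\mu$, then $\mu y\in V(M)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $\Phi_m$ be the matrix of $F_M^m$. By the Dieudonn\'e-Manin theorem over $W(\bar\kappa)$, the $\Phi_m$ are bounded in $A[1/p]$. Since $R'/pR'$ is a domain, there is an integer $a$ such that all $\Phi_m$ have entries in $p^{-a}\hat R'\subset p^{-a}W'[[t]]$. Putting $t=0$ gives the first assertion.

For $y$ as in the second assertion, we have $y=c_m^{-1}\Phi_m\varphi^m(y)$ with $c_m\in W'^\times$. Hence
\begin{equation}\label{iterate}
y\equiv c_m^{-1}\Phi_m\,\sigma^m(y(0))\pmod {t^{p^m}} .
\end{equation}
So $y$ has bounded coefficients, and $\mu y$ is a fixed vector of $F_M$ in $M\otimes B^\ur[1/p]$.

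The iterates under $F_M$ of a basis of $M$ span an $F_M$-stable lattice over $A$. In a basis of this lattice, a multiple $\xi$ of $\mu y$ by a power of $p$ has entries in $B^\ur$ and satisfies an equation
$$
\xi=U\varphi(\xi)+\beta,
$$
where $U$ and $\beta$ have entries in $A^\ur$; at the start $\beta=0$. Modulo $p$ this is a system of polynomial equations over $\kappa^\sep$ whose Jacobian matrix is the identity. Therefore $\xi$ is congruent modulo $p$ to a vector $\xi_0$ with entries in $A^\ur$. The vector $(\xi-\xi_0)/p$ satisfies an equation of the same form. By induction and completeness, $\xi$ has entries in $A^\ur$.
\end{proof}

\begin{lemm}\label{unit}
The number $\lambda$ is a unit of $W$.
\end{lemm}
\begin{proof}
Apply the first part of Lemma \ref{descent} to $H'$, and to its dual with Frobenius multiplied by $p^n$. By (c), the slopes of $F'_o$ lie in $[0,n]$. One of them is $\ord_p\lambda$. Let $N$ be a product of $n$ of the $N_i$ whose image is the line spanned by $v_0$. Since $NF'_o=p^nF'_oN$, the quotient by the kernel of $N$ has slope $n+\ord_p\lambda$. Thus $\ord_p\lambda=0$.
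\end{proof}

Assume now that the series $Q_j=q_j^e$ are $\pp$-integral. Substituting $\iota(z_i)$ for $z_i$, we regard $Q_j$ as a unit of $B$. Its reduction is $\bar Q_j(x)$.

\begin{prop}\label{rep}
There are a finite dimensional $G$-stable $\Q_p$-subspace $V\subset A^\ur[1/p]$ and an element $\gamma\in G$ such that
\begin{enumerate}
\item $\theta Q_j/Q_j\in V$ for $j=1,\ldots,h$;
\item no eigenvalue of $\gamma$ on $V$ is a root of unity.
\end{enumerate}
Moreover, $\ell(\tilde v_0)\in A^\ur[1/p]$.
\end{prop}
\begin{proof}
Let $M_0=(H',F')$ and $M_1=(\wedge^2H',\,p^{-1}\wedge^2F')$. By (c), both have non-negative generic slopes, and the slope $0$ has multiplicity at most one in $M_0$. Put $V_i=V(M_i)$. By Lemma \ref{unit} we can choose $\mu\in W(\bar k)^\times\subset A^\ur$ with $\sigma(\mu)\lambda=\mu$. Then (\ref{eigen2}) and Lemma \ref{descent} give
$$
\mu\tilde v_0\in V_0,\qquad \mu^2w_j\in V_1 .
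$$
In particular $\ell(\tilde v_0)\in A^\ur[1/p]$.

Over the open set where $t\neq0$ and the Newton polygon is constant, $M_i$ has a slope filtration. Its part of slope $0$ corresponds to a $p$-adic representation of the fundamental group, and this representation is $V_i$. These are results of Katz and Crew \cite{kat,cre}, see also \cite[Theorem 3.7 and Corollary 4.2]{ked22}. Thus $V_0$ is a line and $V_1$ has finite dimension. Let $s$ be a closed point of this open set, with $p^\rho$ elements in its residue field, and let $\gamma\in G$ be a geometric Frobenius at $s$. The eigenvalues of $\gamma$ on $V_i$ are the unit eigenvalues of $F_{M_i}^\rho$ on the fibre at $s$. So the eigenvalues of $\gamma$ on $V_1\otimes V_0^{\otimes(-2)}$ have the form
$$
\frac{\alpha'\alpha''}{p^\rho\alpha^2},
$$
where $\alpha,\alpha',\alpha''$ are among the eigenvalues in (d). They have complex absolute value $p^{-\rho}$, and hence they are not roots of unity.

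Let $\ell'=\nabla_\theta\ell$ be the derivative of $\ell$ for the dual connection. By (\ref{tilde}),
$$
\theta\,\ell(\tilde v_0)=\ell'(\tilde v_0),\qquad
\theta\,\ell(\tilde v_j)=\ell'(\tilde v_j)-\ell(\tilde v_0)\frac{\theta\,\iota(z_j)}{\iota(z_j)} .
$$
It follows that
$$
\frac1e\,\frac{\theta Q_j}{Q_j}
=\frac{\ell(\tilde v_0)\ell'(\tilde v_j)-\ell(\tilde v_j)\ell'(\tilde v_0)}{\ell(\tilde v_0)^2}
=\frac{(\ell\wedge\ell')(\mu^2w_j)}{\ell(\mu\tilde v_0)^2}.
$$
The forms $\ell$ and $\ell'$ are defined over $A[1/p]$, so they commute with $G$. The element $\ell(\mu\tilde v_0)$ is non-zero, and it spans a $G$-stable line isomorphic to $V_0$. Therefore
$$
V=\ell(\mu\tilde v_0)^{-2}\,(\ell\wedge\ell')(V_1)
$$
is a $G$-stable subspace of $A^\ur[1/p]$ and a quotient of $V_1\otimes V_0^{\otimes(-2)}$. It has the required properties.
\end{proof}

\section{The Cartier operator}\label{cartier}
The element $t$ is a $p$-basis of the residue fields of $A$, $B$, $A^\ur$ and $B^\ur$. Hence every element of one of these rings is uniquely of the form $\sum_{i=0}^{p-1}\varphi(a_i)t^i$, with the $a_i$ in the same ring. Define
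$$
\psi\Big(\sum_{i=0}^{p-1}\varphi(a_i)t^i\Big)=a_0 .
$$
The operator $\psi$ is $\Z_p$-linear and compatible with the inclusions among the four rings. On $A^\ur$ it commutes with $G$. From $\theta(\varphi(a)t^i)=\varphi(p\theta a+ia)t^i$ we get
\begin{equation}\label{psi1}
\psi\theta=p\,\theta\psi .
\end{equation}
Modulo $p$, the map $a\,dt/t\mapsto\psi(a)\,dt/t$ is the Cartier operator, which fixes logarithmic forms. So for every unit $g$,
\begin{equation}\label{psi2}
\psi(\theta g/g)\equiv\theta g/g\pmod p .
\end{equation}

Let $L$ be the algebraic closure of $k'(t)$ in $k'((t))$. Since $k'((t))$ is separable over $k'(t)$, we have $L=\kappa^\sep\cap k'((t))$.

\begin{prop}\label{criterion}
Let $V$ be as in Proposition \ref{rep}, and let $Q\in B^\times$ satisfy $\theta Q/Q\in V$. If $\bar Q\in L$, then $\bar Q\in k'$.
\end{prop}
\begin{proof}
Suppose that $\bar Q\in L$ is not constant. Write $\bar Q=\bar g^{\,p^r}$, where $\bar g\in k'((t))$ is not a $p$-th power. Then $\bar g\in L$ and $\theta\bar g\neq0$. Let $A_1\subset A^\ur$ be the finite unramified extension of $A$ with residue field $\kappa(\bar g)$. By Hensel's lemma $A_1\subset B$. Choose a lift $g\in A_1$ of $\bar g$ and put
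$$
u=\theta Q/Q\in A^\ur,\qquad \eta=\theta g/g\in A_1^\times .
$$
We have $Q=g^{p^r}(1+pb)$ with $b\in B$. The series $\log(1+pb)$ converges in $B$, also for $p=2$, and
$$
u-p^r\eta=\theta\log(1+pb).
$$
By (\ref{psi1}), for every $m\geq 1$,
\begin{equation}\label{close}
\psi^mu-p^r\psi^m\eta\in p^mB^\ur\cap A^\ur=p^mA^\ur .
\end{equation}

Some power $\gamma_1$ of $\gamma$, with positive exponent, acts trivially on $A_1$. Let $P\in\Z_p[T]$ be a non-zero scalar multiple of the characteristic polynomial of $\gamma_1$ on $V$. By Proposition \ref{rep}, $P(1)\neq0$. We have $P(\gamma_1)u=0$ and $P(\gamma_1)\eta=P(1)\eta$. Applying $P(\gamma_1)$ to (\ref{close}) we obtain
$$
p^rP(1)\,\psi^m\eta\in p^mA^\ur .
$$
By (\ref{psi2}), $\psi^m\eta\equiv\eta\pmod p$, so $\psi^m\eta$ is a unit. Thus $p^rP(1)$ is divisible by every power of $p$, which is a contradiction.
\end{proof}

\section{Polynomial relations}\label{relations}
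Let ${\cal T}:k'((t))\to k'((t))[[\epsilon]]$ be the ring homomorphism $f(t)\mapsto f(t+\epsilon)$. Its coefficients are the Hasse derivatives. We have ${\cal T}f=f$ only for $f\in k'$. Since $L$ is separable over $k'(t)$, Hensel's lemma gives ${\cal T}(L)\subset L[[\epsilon]]$.

\begin{lemm}\label{hasse}
If $Q\in B^\times$ and $\theta Q/Q\in A^\ur[1/p]$, then ${\cal T}\bar Q/\bar Q\in L[[\epsilon]]$.
\end{lemm}
\begin{proof}
The element $\frac{1}{m!\,Q}\frac{d^mQ}{dt^m}$ belongs to $B$, and its reduction is the coefficient of $\epsilon^m$ in ${\cal T}\bar Q/\bar Q$. It is also a polynomial with rational coefficients in $t^{-1}\theta Q/Q$ and its derivatives. So it lies in $B\cap A^\ur[1/p]\subset A^\ur$, and its reduction lies in $L$.
\end{proof}

The next lemma is the version of Kolchin's theorem that we need.

\begin{lemm}\label{kolchin}
Let $f_1,\ldots,f_r\in k'((t))^\times$ satisfy ${\cal T}f_j/f_j\in L[[\epsilon]]$. If they are algebraically dependent over $L$, then $f^a=f_1^{a_1}\cdots f_r^{a_r}\in L$ for some non-zero $a\in\Z^r$.
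\end{lemm}
\begin{proof}
Take a relation $\sum_{a\in\Sigma}c_af^a=0$ with $c_a\in L^\times$ and with $\Sigma\subset\Z^r$ finite, non-empty and as small as possible. Dividing by one term, we may assume that $0\in\Sigma$ and $c_0=1$. For every $a\in\Sigma$ we have
$$
{\cal T}(c_af^a)=c_af^a\Big(1+\sum_{m\geq1}c_{a,m}\epsilon^m\Big),\qquad c_{a,m}\in L,
$$
and $c_{0,m}=0$. For each $m$, the relation $\sum_ac_{a,m}c_af^a=0$ is shorter than the original one. Hence all $c_{a,m}$ vanish, and so $c_af^a\in k'$ for all $a\in\Sigma$. Since $\Sigma$ has at least two elements, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th3}}
After renumbering, let $\bar Q_1(x),\ldots,\bar Q_r(x)$ be a maximal multiplicatively independent subfamily. The remaining values are algebraic over the field which these generate. So it is enough to prove that these $r$ values are algebraically independent over $L$.

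Suppose that they are not. By Proposition \ref{rep} and Lemmas \ref{hasse} and \ref{kolchin}, there is a non-zero $a\in\Z^r$ such that the reduction of $Q=Q_1^{a_1}\cdots Q_r^{a_r}\in B^\times$ lies in $L$. We have
$$
\theta Q/Q=\sum_ja_j\,\theta Q_j/Q_j\in V .
$$
By Proposition \ref{criterion}, $\bar Q$ lies in the finite field $k'$, and so it is a root of unity. This contradicts multiplicative independence.

Finally, each $\bar Q_j(x)$ is non-zero and vanishes at $t=0$. It is therefore not a root of unity, and it belongs to some maximal multiplicatively independent subfamily. Hence it is transcendental. \qed

\section{Proof of Theorem \ref{th2}}
We first prove integrality. Fix a basis of $H$. After discarding finitely many primes, we may assume the following: this basis is a basis of $H^n_{\rm dR}(X/R^\circ)$; the form $\ell$ is defined and surjective over $R$, with kernel $\Fil^1$ over $R^\circ$; and the vectors $v_j$ have $\pp$-integral coordinates.

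Over the completion of $R^\circ$, the crystalline Frobenius has an integral matrix, and it is divisible by $p$ on $\Fil^1$, see \cite[\S8]{beog}. The same holds over $\hat R$, because $R/pR$ injects into $R^\circ/pR^\circ$. Let $H^+$ be the free $W[[z]]$-module on the chosen basis. Since $\ker\ell$ is a direct summand of corank one, $\wedge^2F$ is divisible by $p$ on $\wedge^2H^+$.

By Lemma \ref{unit}, $\lambda$ is a unit. Apply the iteration (\ref{iterate}), now modulo $(z)^{p^m}$, to the formulas of Lemma \ref{eigen}. We get $\tilde v_0\in H^+$ and $w_j\in\wedge^2H^+$. The series $\ell(\tilde v_0)$ is a unit of $W[[z]]$, and so $H^+=W[[z]]\tilde v_0\oplus\ker\ell$. Put
$$
y_j=\tilde v_j-\tau_j\tilde v_0 .
$$
Then $\ell(y_j)=0$ and $\tilde v_0\wedge y_j=w_j$. Hence $y_j\in H^+$ and $Fy_j\in pH^+$. Applying $\ell$ to the second formula of Lemma \ref{eigen} gives
$$
\lambda\big(\varphi(\tau_j)-p\tau_j\big)=c_j-\frac{\ell(Fy_j)}{\ell(\tilde v_0)} .
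$$
The left hand side vanishes at $z=0$, so $c_j\in pW$. Therefore $\varphi(\tau_j)-p\tau_j\in p\,(z)W[[z]]$. By the Dieudonn\'e-Dwork lemma this is equivalent to $\exp(\tau_j)\in1+(z)W[[z]]$. Thus the $q_j$ are $\pp$-integral.

Now suppose that $P(z,\bar q_1,\ldots,\bar q_h)=0$ for a non-zero polynomial $P$ over $k$. Let $c(z)\neq0$ be one of its coefficients as a polynomial in the last $h$ variables. Choose positive integers $l_1<\cdots<l_h<m$, with the $l_j$ prime to $p$, and consider the points
$$
x_j=t^m\big(1+t^{l_j}+t^mg_j(t)\big),\qquad g_j\in k[t].
$$
Each $x_j$ ranges over an infinite set, so we can choose the $g_j$ with $c(x)\neq0$. Then the $\bar q_j(x)$ are algebraically dependent over $k(t)$. By Theorem \ref{th3} there is a non-zero $a\in\Z^h$ with $\prod_j\bar q_j(x)^{a_j}=1$. As the $p$-th power map is injective, we may assume that some $a_j$ is prime to $p$.

We have $\bar q_j(x)=t^m(1+t^{l_j}+O(t^m))$. Hence $\sum_j a_j=0$, and logarithmic differentiation gives
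$$
\sum_{j=1}^h\frac{a_jl_j\,t^{l_j}}{1+t^{l_j}}\equiv0\pmod{t^m}.
$$
For the smallest $j$ with $p\nmid a_j$, the coefficient of $t^{l_j}$ on the left is non-zero. This contradiction finishes the proof. \qed

\section{Proof of Theorem \ref{th1} and Corollary \ref{cor}}
We need a family with mirror map (\ref{mirror}) for which every prime is good. Put $n=\nu-2$ and consider the hypersurface
\begin{equation}\label{toric}
X_1+\cdots+X_{n+1}+\frac{z}{X_1\cdots X_{n+1}}=1
\end{equation}
in the torus $\mathbb G_m^{n+1}$. Its Newton polytope is a simplex with one interior lattice point. The vertices of any proper face are part of a basis of $\Z^{n+1}$. So the truncation of (\ref{toric}) to such a face defines a smooth subscheme of the torus, in every characteristic, as long as $z\neq0$. At a singular point of (\ref{toric}) itself, the $\nu$ terms on the left have a common value $\zeta$. Then $\nu\zeta=1$ and $\zeta^\nu=z$, so that $\nu^\nu z=1$.

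Take the closure of (\ref{toric}) in a smooth projective toric variety whose fan refines the normal fan of the simplex. By what we have just seen, this is a smooth projective family over $\Z[z,1/(z(1-\nu^\nu z))]$. Its complex fibres have $h^{n,0}=1$, see \cite{kho}. The periods of the residue $n$-form span the space of solutions of the hypergeometric operator
\begin{equation}\label{hyper}
\theta_z^{\,n+1}-\nu z(\nu\theta_z+1)(\nu\theta_z+2)\cdots(\nu\theta_z+\nu-1),\qquad\theta_z=z\frac{d}{dz},
\end{equation}
see \cite{bavs}. The solutions include $\varpi_0$, $\varpi_1$ and one with leading term $(\log z)^n$.

Substitute $z=z_1^e$, with $e\geq1$ chosen so that the monodromy of the whole of $H^n$ around $z_1=0$ is unipotent. Take
$$
S={\rm Spec}\,\Q\big[z_1,(1-\nu^\nu z_1^e)^{-1}\big].
$$
Its coordinate ring is a principal ideal domain, so the shrinking in \S\ref{maps} is not needed. Every prime $p$ is good, with $R=\Z_{(p)}[z_1,(1-\nu^\nu z_1^e)^{-1}]$. Since $N_1^n\neq0$, the origin is a large complex structure limit.

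Up to a common factor, $\ell(\tilde v_0)$ and $\ell(\tilde v_0)\log z_1+\ell(\tilde v_1)$ are solutions of (\ref{hyper}), of degrees $0$ and $1$ in $\log z_1$. Their ratio is therefore $\frac1e\varpi_1/\varpi_0$ plus a constant, and the constant is zero because $\tau_1(0)=0$. Thus
$$
q_1^e=q(z_1^e),
$$
which has integer coefficients. Theorem \ref{th3}, applied to the point $x_1=t$, shows that $\bar q(t^e)$ is transcendental over $\Ff_p(t)$. This proves Theorem \ref{th1}.

For the corollary take $\nu=5$ and $\iota(z_1)=t$, so that $z=t^e$. The series $\varpi_0$ is a multiple of $\ell(\tilde v_0)$ by a rational function. By Proposition \ref{rep}, both $\varpi_0$ and $\frac zq\frac{dq}{dz}$ lie in the field $A^\ur[1/p]$. By (\ref{yukawa}), so does $Y$. Since $Y\in\Z[[z]]$, its reduction $\bar Y$ is algebraic over $\Ff_p(z)$.

We have $\gcd(2875,4876875)=125$, so $\bar Y$ is not constant for $p\neq5$. If $\bar Y$ were algebraic over $\Ff_p(\bar q)$, then $\bar q$ would be algebraic over $\Ff_p(\bar Y)$, and hence over $\Ff_p(z)$. This contradicts Theorem \ref{th1}. By Christol's theorem \cite{chr}, the coefficients of $\bar Y$ as a series in $q$ are not $p$-automatic. The numbers $n_dd^3$ are integers by M\"obius inversion. If almost all of them were divisible by $p$, then $\bar Y$ would be a rational function of $q$. \qed

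\section{The problem over number fields}\label{open}
Our proof differentiates along the curve whose function field contains the point $x$. This has no counterpart over a number field, and we have not proved the following direct analogue of the Mahler-Manin conjecture.

\begin{conj}
Let $\nu\geq5$ and let $\xi\neq0$ be an algebraic number in the open disc of convergence, complex or $p$-adic, of the series (\ref{mirror}). If $q(\xi)\neq0$, then $q(\xi)$ is transcendental.
\end{conj}

\end{document}
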